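# A short proof that the Gauss curvature flow converges in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Guan–Ni theorem on uniform regularity and smooth convergence of the normalized Gauss curvature flow. The same argument shows that the limit is the unit sphere. Uniform convergence follows from Firey's entropy identity and Minkowski's first inequality, before any curvature bound is known. One application of the maximum principle then bounds all principal curvatures from both sides.

## 1. Introduction

Let $M_0\subset\mathbb R^{n+1}$, $n\ge1$, be a smooth closed hypersurface that is strictly convex, meaning that its principal curvatures are positive. By a theorem of Chou (Tso) [T], the Gauss curvature flow $\partial_\tau X=-K\nu$ starting at $M_0$ stays smooth and strictly convex, and contracts to a point in finite time. For curves, see [GH].

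Take that point as the origin, and suppose that $M_0$ encloses the volume of the unit ball $B$. Rescaling to constant volume gives the normalized flow
$$\partial_tX=(u-K)\nu,\qquad u=\langle X,\nu\rangle,\qquad 0\le t<\infty .$$
Write $M_t=\partial\Omega_t$ for its solution, and regard $u$ and $K$ as functions of the unit normal.

**Theorem.** *There are constants $\Lambda,C$ depending only on $n,M_0$, and constants $C_k$ depending only on $n,k,M_0$, such that for all $t\ge0$ and $k\ge1$,*
$$\Lambda^{-1}B\subset\Omega_t\subset\Lambda B,\qquad \|u(\cdot,t)\|_{C^k(S^n)}\le C_k,$$
*and the principal curvatures of $M_t$ lie in $[C^{-1},C]$. In particular, the hypersurfaces $M_t$ are uniformly bounded in every $C^k$. As $t\to\infty$, they converge in $C^\infty$ to a smooth strictly convex solution of $K=u$, namely the unit sphere centred at the origin.*

### Previous results

Firey [F] introduced the flow and its entropy and treated centrally symmetric bodies. Convergence to a sphere is due to Gage and Hamilton [G, GH] for $n=1$ and to Andrews [A2] for $n=2$. Hamilton [H] bounded the normalized diameter and Gauss curvature from above.

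In all dimensions, the Theorem without the identification of the limit is the main result of Guan and Ni [GN]. Ivaki [I] and Andrews, Guan and Ni [AGN] obtained its lower bound for $K$ without the Harnack inequality. The paper [AGN] also treats other powers of $K$, which we do not consider.

Choi and Daskalopoulos [CD] and Brendle, Choi and Daskalopoulos [BCD] proved that the limit is a sphere. Saroglou [Sa] gave another proof of this classification, and Ivaki and Milman [IM] gave a very short one.

The simplest previous proof that we know combines [GN], [AGN] and [IM]. It still needs Guan and Ni's theory of the entropy point, because the argument of [IM] is applied to a smooth limit, which must first be constructed.

### What is new

The Theorem is known. What is new is the proof, which rests on two lemmas.

* **Lemma 2** shows that a body of bounded diameter is close to a ball if $u/K$ is close to $1$ in $L^1$. Its constant involves no curvature bound and no lower bound for $u$. Hu and Ivaki [HI] proved stability under pointwise pinching of $u/K$. The $L^1$ norm is what the entropy controls directly.
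* **Lemma 4** obtains all the curvature bounds at once, from the sum of $K$ and the principal radii.

| Task | Previous proof | This proof |
|---|---|---|
| Diameter and entropy bounds | Entropy maximized over base points; Blaschke–Santaló inequality | One integration of Firey's identity (Lemma 1) |
| Lower bound for $u$ | Existence and interiority of the entropy point; quantitative concavity; continuity of the entropy; uniform interiority; comparison of two entropies | Lemmas 2 and 3, which give $u\to1$ |
| Uniqueness of the limit | Andrews' unique-limit theorem [A1], or the classification of solitons | Nothing further |
| $C^2$ estimate | Three estimates: $K$ from above, $K$ from below, then the radii | One estimate (Lemma 4) |

Several ideas are borrowed. The entropy identity is Firey's. Moving the base point and comparing with a segment come from [GN]. Lemma 2 is modelled on [IM], where the infinitesimal Brunn–Minkowski inequality is tested with the coordinates of the position vector. We replace that variation by a finite projective map, and recentre as in [HI]. The denominator in Lemma 4 is Tso's [T]. Proving uniform convergence before curvature bounds goes back to [F, G]. That order was recently used in [LWZZ], with a different entropy, for the $\sigma_k$-flows with $2\le k\le n-1$.

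## 2. Notation and standard facts

Put $N=n+1$. An integral sign without limits denotes the **average over $S^n$**. We write $g,\nabla,\Delta$ for the metric, connection and Laplacian of $S^n$.

A *smooth body* is a convex body $\Omega\subset\mathbb R^N$ with smooth strictly convex boundary. Its support function $h(x)=\max_{y\in\Omega}\langle x,y\rangle$ is $1$-homogeneous and smooth away from $0$. The boundary point with normal $x\in S^n$ is
$$X=Dh=hx+\nabla h .$$
The eigenvalues of $A=A[h]=\nabla^2h+hg$ are the principal radii. Thus $K=1/\det A$, and the mean curvature is $H=\operatorname{tr}A^{-1}$.

The cone from the origin over a boundary element has volume $h/(NK)$ times the area of the element's spherical image. Hence
$$\int \frac hK=\frac{|\Omega|}{|B|}. \tag{1}$$

Under the unnormalized flow, the enclosed bodies $\tilde\Omega_\tau$ lose volume at the rate $|S^n|=N|B|$, so they disappear at $\tau=1/N$. The normalized bodies are $\Omega_t=e^t\tilde\Omega_\tau$, where $1-N\tau=e^{-Nt}$. They satisfy
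$$|\Omega_t|=|B|,\qquad \partial_tu=u-K=u-\frac1{\det A[u]}. \tag{2}$$
The function $e^{-t}u$ decreases strictly to $0$. Therefore $u>0$, and the bodies $e^{-t}\Omega_t$ are nested.

Besides Chou's theorem, which the statement presupposes, we use three classical facts.

**(a) Minkowski's first inequality** [Sch, Theorem 7.2.1]. If $\Omega$ is a smooth body with $|\Omega|=|B|$ and Gauss curvature $K$, and $L$ is a convex body with support function $w$, then
$$\int \frac wK\ge\Big(\frac{|L|}{|B|}\Big)^{1/N}.$$

**(b) Comparison with spheres.** If a solution of the unnormalized flow starts inside a ball of radius $r$, then at time $\tau$ it lies in the concentric ball of radius $(r^N-N\tau)^{1/N}$.

**(c) The Krylov and Schauder estimates** [Kr, L]. Let $v$ be a smooth solution of $\partial_tv=F(D^2v,v,y)$ on a parabolic cylinder. Suppose that $v,Dv,\partial_tv$ are bounded and that $D^2v$ stays in a compact convex set, near which $F$ is smooth, uniformly elliptic and concave in the Hessian. Then on smaller cylinders all derivatives of $v$ are bounded in terms of these data.

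## 3. The entropy identity

For a smooth body of volume $|B|$ with support function $h>0$, set
$$\varepsilon(h)=\int\Big|\frac hK-1\Big| .$$
By (1), $\varepsilon(h)\le2$.

**Lemma 1.** *There is $R=R(n,\operatorname{diam}\Omega_0)$ with the following property. For every $b\ge0$ we have $\operatorname{diam}\Omega_b\le R$, and there are translates of the bodies $\Omega_t$, $0\le t\le b$, whose support functions $h(\cdot,t)$ are positive and satisfy*
$$\int_0^b\varepsilon(h(\cdot,t))^2\,dt\le\log R .$$

*Proof.* Let $d=\operatorname{diam}\Omega_b$. Since $\Omega_b\subset dB$, we have $d\ge1$. Choose a chord of $\Omega_b$ of length $d$, with midpoint $m$ and unit direction $e$, and put
$$h(x,t)=u(x,t)-\exp(t-b)\langle m,x\rangle .$$
This is the support function of a translate of $\Omega_t$, and $\partial_th=h-K$.

By strict convexity $m$ is an interior point of $\Omega_b$, so $h(\cdot,b)>0$. Since $\exp(-t)h$ decreases, $h>0$ on all of $[0,b]$. By (1) and the Cauchy–Schwarz inequality,
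$$-\frac d{dt}\int\log h=\int\frac Kh-1=\int\frac Kh\Big(\frac hK-1\Big)^2\ge\varepsilon(h)^2 .$$

At the two ends of the interval, $h(x,0)\le\operatorname{diam}\Omega_0$ and $h(x,b)\ge\frac d2|\langle x,e\rangle|$. Integrating in time gives
$$\log d+\int_0^b\varepsilon(h)^2\,dt\le\log\operatorname{diam}\Omega_0+\int\log\frac2{|x_1|}=:\log R<\infty .$$
Both terms on the left are nonnegative, so both claims follow. ∎

## 4. Stability

For a smooth body $\Omega$, let $p=\int X\in\Omega$ be its Steiner point, and set
$$\delta(\Omega)=\int\big|\nabla(h-\langle p,x\rangle)\big|^2 .$$
This quantity is invariant under translations of $\Omega$ and vanishes exactly for balls.

**Lemma 2.** *If $\Omega\subset RB$ is a smooth body with $|\Omega|=|B|$ and $h>0$, then*
$$\delta(\Omega)\le C(n,R)\,\varepsilon(h)^{1/3}.$$

*Proof.* We apply Minkowski's inequality to $\Omega$ and a projective image of $\Omega$, and expand to second order. All constants, including those in $O(\cdot)$, depend only on $n$ and $R$.

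Fix a unit vector $e$ and write $y_e=\langle y,e\rangle$, so that $\partial_eh=X_e$. If $\varphi$ is $1$-homogeneous and smooth away from $0$, the divergence theorem on $B$ gives
$$\int\partial_e\varphi=N\int\varphi\,x_e . \tag{3}$$
In particular, $p=N\int hx$.

*Step 1: the comparison body.* For $0\le s\le1/(2R)$ let
$$L_s=\Big\{\frac y{1-sy_e}:y\in\Omega\Big\},\qquad w(x,s)=\max_{y\in\Omega}\frac{\langle x,y\rangle}{1-sy_e}.$$
The projective map sends segments in $\Omega$ to segments. So $L_s$ is a convex body, with support function $w>0$.

Clearing the denominator in the definition of $w$ gives
$$w=h(x+swe).$$
Since $s|Dh|\le\frac12$, the implicit function theorem shows that $w$ is smooth for $x\ne0$. With $Y=(\partial_eh)(x+swe)$, differentiation gives $(1-sY)\partial_sw=wY$ and $(1-sY)\partial_ew=Y$. Hence
$$\partial_sw=w\,\partial_ew . \tag{4}$$

*Step 2: the average of $q=w/h$.* From the definition of $w$, taking $y=X(x)$ for the lower bound,
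$$1+sX_e\le\frac1{1-sX_e}\le q\le\frac1{1-sR}\le1+2Rs .$$
Thus $q=1+sX_e+\rho$ with $0\le\rho\le3Rs$. Put $G(s)=\int\rho$.

By (4), $\partial_e(w^2/h)=2\partial_sq-q^2X_e$. Applying (3) to $\varphi=w^2/h=q^2h$ gives
$$\int\partial_sq=\frac12\int q^2\beta,\qquad\text{where }\ \beta=X_e+Nhx_e .$$
We have $|\beta|\le(N+1)R$ and $\int\beta=2p_e$. Also $q^2-1=2sX_e+2\rho+O(s^2)$. Since $\rho\ge0$, it follows that
$$G'(s)=\frac12\int(q^2-1)\beta=s\int X_e\beta+O\big(G(s)+s^2\big).$$
We know that $G=O(s)$. Integrating the last equation improves this to $G=O(s^2)$. Inserting this bound and integrating again gives
$$\int q=1+sp_e+G(s)=1+sp_e+\frac{s^2}2\int\big(X_e^2+Nhx_eX_e\big)+O(s^3). \tag{5}$$

*Step 3: Minkowski's inequality.* The projective map preserves rays from the origin and multiplies the boundary point $X$ by $(1-sX_e)^{-1}$. It therefore multiplies the cone-volume element in (1) by $(1-sX_e)^{-N}$. So (a), applied to $L_s$, reads
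$$\int q\,\frac hK\ge\Big(\int(1-sX_e)^{-N}\frac hK\Big)^{1/N}.$$
Both $q$ and $(1-sX_e)^{-1}$ lie in $[\frac23,2]$. Replacing $h/K$ by $1$ therefore changes each side by $O(\varepsilon)$, where $\varepsilon=\varepsilon(h)$. Taylor expansion now gives
$$\int q\ge1+sp_e+\frac{s^2}2\Big((N+1)\int X_e^2-np_e^2\Big)-C(s^3+\varepsilon). \tag{6}$$
Comparing (5) and (6), we find for $s>0$ that
$$N\int\big(X_e^2-hx_eX_e\big)-np_e^2\le C\big(s+\varepsilon s^{-2}\big).$$

*Step 4: summation.* Sum over $e$ in an orthonormal basis. Since $|X|^2=h^2+|\nabla h|^2$ and $\langle X,x\rangle=h$,
$$N\int|\nabla h|^2-n|p|^2\le C\big(s+\varepsilon s^{-2}\big).$$
The left side equals $N\delta(\Omega)$, because
$$\int\big\langle\nabla h,\nabla\langle p,x\rangle\big\rangle=\Big\langle p,\int(X-hx)\Big\rangle=\frac nN|p|^2=\int\big|\nabla\langle p,x\rangle\big|^2 .$$
Take $s=\varepsilon^{1/3}/(4R)$, which is allowed since $\varepsilon\le2$. If $\varepsilon=0$, let $s\to0$ instead. ∎

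## 5. Uniform convergence

**Lemma 3.** *As $t\to\infty$, $u(\cdot,t)\to1$ uniformly on $S^n$.*

*Proof.* The translates in Lemma 1 contain the origin and have diameter at most $R$, so Lemma 2 applies to them. Since $\delta$ is translation invariant and $b$ is arbitrary,
$$\int_0^\infty\delta(\Omega_t)^6\,dt<\infty. \tag{7}$$

Let $r(t)\ge1$ be the circumradius of $\Omega_t$, and fix $\eta>0$. We claim that there is $c>0$ such that
$$r(t)\ge e^\eta\quad\Longrightarrow\quad\delta(\Omega_t)\ge c .$$
To see this, suppose $\delta(\Omega_{t_j})\to0$. The support functions of the $\Omega_{t_j}$ about their Steiner points are bounded by $R$ and are $R$-Lipschitz. Their gradients tend to $0$ in $L^2$, so a subsequence converges uniformly to a constant. The constant is $1$ because the volume is $|B|$. Thus $r(t_j)\to1$ along the subsequence, which proves the claim.

By nesting, $e^{-t}r(t)$ is nonincreasing. So if $t\ge\eta$ and $r(t)\ge e^{2\eta}$, then $r\ge e^\eta$ throughout $[t-\eta,t]$. This interval then contributes at least $\eta c^6$ to (7), which is impossible for large $t$. Hence $r(t)\to1$.

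Let $z(t)$ be the circumcentre of $\Omega_t$. The unnormalized flow starting from $M_t$ is a rescaling of the original one, and it contracts to the origin at time $1/N$. By (b), $|z|\le(r^N-1)^{1/N}$. Therefore
$$\max u(\cdot,t)\le r+(r^N-1)^{1/N}\longrightarrow1 .$$

Finally, $\Omega_t$ lies in the ball $(\max u)B$ and in a half-space $\{y:\langle y,x_0\rangle\le\min u\}$ with $|x_0|=1$. Since $|\Omega_t|=|B|$, this forces $\min u(\cdot,t)\to1$. ∎

As $u$ is positive and continuous, Lemmas 1 and 3 give a constant $a=a(n,M_0)>0$ with
$$2a\le u\le R\qquad\text{on }S^n\times[0,\infty). \tag{8}$$

## 6. The curvature estimate

**Lemma 4.** *There is $C=C(n,M_0)$ such that $C^{-1}g\le A[u]\le Cg$ for all $t\ge0$.*

*Proof.* Write $A=A[u]$. It suffices to bound
$$f=K+\operatorname{tr}A=Nu-\partial_tu+\Delta u$$
from above. Such a bound controls each principal radius from above and their product $1/K$ from below.

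The linearization of (2) is
$$\mathcal P\varphi=\partial_t\varphi-\varphi-K\operatorname{tr}\big(A^{-1}A[\varphi]\big).$$
Substitution, and differentiation of (2) in time, give
$$\mathcal Pu=-NK,\qquad\mathcal P1=-(1+KH),\qquad\mathcal P(\partial_tu)=0 .$$

The function $\Phi(A)=1/\det A=\exp(-\log\det A)$ is convex on positive definite matrices. Let $Z=x_i\partial_j-x_j\partial_i$. Composing $u$ with the rotations generated by $Z$ gives a family of solutions of (2). Differentiating twice in the angle yields
$$\mathcal P(Z^2u)=-D^2\Phi(A)\big(A[Zu],A[Zu]\big)\le0 .$$
The sum of the operators $Z^2$ over $i<j$ is $\Delta$. Hence $\mathcal P(\Delta u)\le0$, and so
$$\mathcal Pf\le0 .$$

Fix $b>0$, and let $\lambda>0$ be the maximum of $f/(u-a)$ on $S^n\times[0,b]$. Suppose it is attained at a positive time. At that point $\varphi=f-\lambda(u-a)$ attains its maximum value $0$, so
$$0\le\mathcal P\varphi\le-\lambda\,\mathcal P(u-a)=\lambda\big(NK-a(1+KH)\big).$$
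In other words, at that point
$$H+\frac1K\le\mu:=\frac Na .$$
So each principal curvature $\kappa_i$ is at most $\mu$ there. Consequently $K\le\mu^n$, and $1/\kappa_i=K^{-1}\prod_{j\ne i}\kappa_j\le\mu^n$. Thus $f\le N\mu^n$ at that point, and (8) gives $\lambda\le\mu^N$.

If instead the maximum is attained at $t=0$, then $\lambda\le a^{-1}\max f(\cdot,0)$. In both cases $\lambda$ is bounded independently of $b$, and $f\le R\lambda$ on $S^n\times[0,b]$. ∎

## 7. Proof of the Theorem

The inclusions follow from (8), and the curvature bounds are Lemma 4. Since $|\nabla u|\le|X|\le R$, we also have uniform bounds for $\|u(\cdot,t)\|_{C^2}$ and for $\partial_tu=u-K$.

In any orthonormal coordinates, use the homogeneous extension of $u$ to define $v(y,t)=u((y,1),t)$ for $y\in\mathbb R^n$, $|y|<1$. Equation (2) becomes
$$\partial_tv=v-\frac{(1+|y|^2)^{-N/2}}{\det D^2v}.$$
By Lemma 4, the eigenvalues of $D^2v$ lie between two positive constants. The equation is therefore uniformly parabolic, and it is concave in $D^2v$.

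Applying (c) on time intervals of length one bounds $\|u(\cdot,t)\|_{C^k}$ for every $k$, uniformly for $t\ge1$. For $0\le t\le1$ the bounds hold because the solution is smooth.

These bounds, Lemma 3 and the Arzelà–Ascoli theorem give $u(\cdot,t)\to1$ in every $C^k$. The parametrizations $X=ux+\nabla u$ of $M_t$ have differential $A\ge C^{-1}g$, are uniformly bounded in every $C^k$, and converge in $C^\infty$ to the standard embedding of $S^n$. The limit satisfies $K=u=1$. ∎
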